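\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}\def\GG{{\mathbb G}}
\def\sA{{\mathscr A}}\def\sB{{\mathscr B}}\def\sC{{\mathscr C}}
\def\sD{{\mathscr D}}\def\sE{{\mathscr E}}\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}\def\sK{{\mathscr K}}\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}\def\sS{{\mathscr S}}\def\sU{{\mathscr U}}
\def\sV{{\mathscr V}}\def\sX{{\mathscr X}}
\def\fo{{\mathfrak o}}\def\fsl{{\mathfrak{sl}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
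\newtheorem{cor}[them]{Corollary}
\newtheorem{defi}[them]{Definition}

\title{Rigidity of Kronecker moduli spaces under K\"ahler deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a smooth Kronecker moduli space can degenerate to a different K\"ahler manifold, and we prove that it cannot. This extends the theorem of Hwang and Mok from Grassmannians to all coprime dimension vectors. As an application, we obtain globally rigid Fano manifolds of Picard number $1$ and arbitrarily large dimension whose automorphism group has dimension $8$.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $M$ is {\it locally rigid} if $H^1(M,T_M)=0$. It is {\it globally rigid} if, in every smooth projective family over a connected variety having $M$ as one fibre, all fibres are isomorphic to $M$. The second property is much harder to prove, since a family of copies of $M$ may have a smooth limit different from $M$. The basic result is the following.

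\begin{them}[\cite{HM1}]\label{HM}
Let $\sX\to\Delta$ be a smooth family of compact K\"ahler manifolds over the disc. If $X_t$ is isomorphic to a given Grassmannian for all $t\neq0$, then so is $X_0$.
\end{them}

The same holds for all rational homogeneous spaces of Picard number $1$ \cite{HM3} except $OG(2,7)$, which does degenerate \cite{PP}. It also holds for odd symplectic Grassmannians \cite{HL} and for some symmetric varieties \cite{CFL}. Each of these manifolds has a dense orbit of its automorphism group. Further locally rigid examples can be found in \cite{FM}.

Grassmannians are the first members of a much larger family. Let $m\geq3$ and let $a,b$ be coprime positive integers with $mab-a^2-b^2\geq0$. The {\it Kronecker moduli space} $M_m(a,b)$ parametrizes stable $m$-tuples of linear maps $\CC^a\to\CC^b$ up to change of bases \cite{Dr,Ki}. It is a Fano manifold of Picard number $1$, index $m$ and dimension $mab-a^2-b^2+1$, and it is a Grassmannian for $a=1$. Local rigidity and vector fields of quiver moduli were studied in \cite{BBFPR,BBFR}. As far as we know, the smooth limits of $M_m(a,b)$ have been determined only for Grassmannians. We determine them in all cases.

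\begin{them}[Theorem~\ref{DVR}]\label{MT}
Let $\sX\to\Delta$ be a smooth family of compact K\"ahler manifolds over the disc. If $X_t\cong M_m(a,b)$ for all $t\neq0$, then $X_0\cong M_m(a,b)$.
\end{them}

Every Kronecker moduli space can be presented with $a\leq b\leq ma/2$.

\begin{cor}[Corollary~\ref{glob}]
If $3\leq a\leq b\leq ma/2$, then $M_m(a,b)$ is globally rigid and its automorphism group has dimension $m^2-1$.
\end{cor}

Most of these manifolds have no dense orbit, as the following examples illustrate.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$M$ & $\dim M$ & index & $\dim{\rm Aut}(M)$\\ \hline\hline
$M_3(a,a+1)$, $a\geq3$ & $a(a+1)$ & $3$ & $8$\\
$M_3(5,7)$ & $32$ & $3$ & $8$\\
$M_4(3,4)$ & $24$ & $4$ & $15$\\ \hline
\end{tabular}
\end{center}

The space $M=M_m(a,b)$ is a quotient of a Grassmannian by $PGL_a$. We call the images of lines {\it Hecke curves}, by analogy with moduli of bundles on a curve (see \cite{Su}). Those through a general point form an open subset of a product of two projective spaces. Following the strategy of Hwang and Mok \cite{HM1}, we show that this product does not degenerate, and we use the Frobenius condition to see that the tangent directions still span in the limit. For $M_3(a,a+1)$ the Hecke curves may break, and we control this by the monodromy of the variety of minimal rational tangents.

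For $a>1$ these facts do not identify the limit, because the tangent directions form a linear projection of a Segre variety and the centre of projection may degenerate. We therefore extend the universal bundles to the central fibre, together with a sheaf of differential operators acting on them. Poles are excluded by comparing slopes. Finally, the coprimality of $a$ and $b$ prevents the group $PGL_a$ from degenerating.

Sections~2 and 3 collect facts on rational curves. Limits of Hecke curves are treated in Sections~4 and 5, and the proof is completed in Sections~6 and 7. All fields contain $\CC$, and $\PP(V)$ is the space of lines in $V$.

\section{Free rational curves and varieties of minimal rational tangents}

In this section $X$ is a Fano manifold of Picard number $1$. We use \cite{Hw1,Ko} as general references.

A rational curve $f:\PP^1\to X$ of bounded degree through a general point is {\it free}, that is, $f^*T_X$ is globally generated. The evaluation map is smooth at a free curve, also when $X$ is a fibre of a smooth family. A general deformation of a free curve avoids any given subset of codimension $2$.

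Let $T_f^+\subset f^*T_X$ be the sum of the summands of positive degree. A free curve is {\it standard} if $T_f^+\cong\sO(2)\oplus\sO(1)^p$ for some $p$, and it is then an immersion. On the space of pointed curves with $f(0)=x$ we have the {\it tangent map} $\tau(f)=[f'(0)]\in\PP(T_xX)$. If $f$ is free and $f'(0)\neq0$, the image of $d\tau$ at $f$ is $T_f^+(0)/\CC f'(0)$. In particular $\tau$ is an immersion at standard curves. For a dominating component of minimal degree of the space of rational curves, the image of $\tau$ is the {\it variety of minimal rational tangents} $\sC_x$.

\begin{them}\label{VMRT}
Assume that $X$ is not a projective space. For a dominating component of minimal degree and a general point $x$, the following hold.
\begin{enumerate}
\item {\rm(\cite{Ke,HM2})} Its members through $x$ are immersed at $x$, and $\tau$ is the normalization of $\sC_x$.
\item {\rm(\cite{Hw1,Hw2,Hw3}; see \cite[Proposition 3.1]{Wa})} If $\sC_x$ is a union of linear subspaces of positive dimension, then there are at least three of them and they are pairwise disjoint.
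\end{enumerate}
\end{them}

\begin{lem}[cf. \cite{HM1}]\label{fol}
Let $F\subset T_X$ be a saturated subsheaf closed under the Lie bracket. If a general deformation of a free rational curve is tangent to $F$, then $F=T_X$.
\end{lem}

\begin{proof}
Such a curve lies in the locus where $F$ is a subbundle, and $T_X/F$ carries the Bott connection along it. Hence $\det(T_X/F)$ has degree $0$ and is trivial. If $T_X/F$ had rank $q>0$, we would get a nonzero holomorphic $q$-form on a Fano manifold.
\end{proof}

For a family of pointed stable maps of genus $0$, we write $\psi$ for the cotangent line at the marked point.

\begin{lem}\label{psi}
Consider such a family over a smooth proper curve, whose marked section is mapped to a point. Assume that the general map is nonconstant on the component carrying the marked point. Then $\deg\psi\geq0$, and $\deg\psi>0$ if the image of this component moves.
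\end{lem}

\begin{proof}
Resolve the irreducible surface containing the section $\sigma$, and let $N$ be the pull-back of an ample class. Then $N$ is nef and nonzero, and $N\cdot\sigma=0$. Moreover $N^2>0$ if the image moves. Since $\deg\psi=-\sigma^2$, the Hodge index theorem applies.
\end{proof}

\section{Rational curves of small degree on Kronecker moduli spaces}

Put $W=\CC^m$ and $c=ma-b$. Let $\GG$ be the Grassmannian of exact sequences
\[
0\to S_x\to\CC^a\otimes W\to V_x\to0,\qquad \dim S_x=c,\quad\dim V_x=b.
\]
For a subspace $P\subset\CC^a$, let $V_x(P)\subset V_x$ be the image of $P\otimes W$, and put
\[
\delta_x(P)=a\dim V_x(P)-b\dim P.
\]
The point $x$ is {\it stable} if $\delta_x(P)>0$ for all $0\neq P\neq\CC^a$. The stable locus $\GG^s$ is a principal bundle over $M=M_m(a,b)$ with group $G=PGL_a$. Transposition and passage to the kernel give $M_m(a,b)\cong M_m(b,a)\cong M_m(a,c)$ \cite{Dr}. Minimizing $a+b$, we may assume $a\leq b\leq c$. The case $a=1$ is Theorem~\ref{HM}. So from now on
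\[
2\leq a<b\leq c,\qquad p:=ma-2=b+c-2.
\]

\begin{defi}\rm
We say that $M$ is {\it special} if $m=3$ and $b=a+1$.
\end{defi}

\begin{lem}\label{count}
The complement of $\GG^s$ has codimension at least $a+1$. For general $x$ we have $\delta_x(P)>a$ for all $0\neq P\neq\CC^a$, with one exception: if $M$ is special, there may be finitely many $P$ with $\dim P=1$, $\dim V_x(P)=2$ and $\delta_x(P)=a-1$.
\end{lem}

\begin{proof}
Fix $0<a'<a$, and put $a''=a-a'$ and $b'=\lceil a'b/a\rceil$. As $a'b/a\notin\ZZ$,
\[
b'':=b-b'=\lfloor a''b/a\rfloor\geq a'',\qquad c':=ma'-b'=\lfloor a'c/a\rfloor\geq a'.
\]
Subspaces $P$ of dimension $a'$ depend on $a'a''$ parameters. For fixed $P$, the condition $\delta_x(P)\leq0$ means $\dim V_x(P)\leq b'-1$. It has codimension $(b''+1)(c'+1)\geq a'a''+a+1$, which gives the first claim.

The condition $\delta_x(P)\leq a$ means $\dim V_x(P)\leq b'$ and has codimension $b''c'$. So it occurs at a general $x$ only if $b''=a''$ and $c'=a'$, and then only for finitely many $P$. These equalities say that $a''(b-a)<a$ and $a'(c-a)<a$. Adding them and using $b\leq c$, we get $b=a+1$. We also get $c<2a$, so $m=3$ and $c=2a-1$. Hence $a'=1$ and $b'=2$.
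\end{proof}

The centre of $SL_a$ acts on $\sO_\GG(1)$ with weight $b$. By Lemma~\ref{count}, $\Pic(M)=\ZZ H$, where $H$ pulls back to $\sO_\GG(a)$, and $-K_M=mH$. Degrees of curves are taken with respect to $H$.

Choose $k\in\ZZ$ with $1+kb\equiv0\pmod a$, so that $\gcd(k,a)=1$. The tautological sequence twisted by $\sO_\GG(k)$ descends to a sequence
\[
0\to S\to U\otimes W\to V\to0
\]
on $M$, and $\GG^s$ is the bundle of projective frames of $U$. We define slopes by $c_1(F)=\mu(F)\,{\rm rk}(F)\,H$. Then
\begin{equation}\label{slopes}
a\mu(S)=k-1/c,\qquad a\mu(U)=k,\qquad a\mu(V)=k+1/b.
\end{equation}
The bundle $T_\GG$ descends to $A=S^*\otimes V$, and the differential of $\GG^s\to M$ gives
\begin{equation}\label{atiyah}
0\to\fsl(U)\to A\xrightarrow{\ \rho\ }T_M\to0.
\end{equation}

We use the same letter for a point of $\GG^s$ and its image in $M$. The lines of $\GG$ through $x$ correspond to the pairs $(s,v)\in\PP(S_x^*)\times\PP(V_x)$, the tangent direction being $s\otimes v$. If such a line lies in $\GG^s$, the induced map $f:\PP^1\to M$ is a {\it Hecke curve}. It has degree $a$, and
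\begin{equation}\label{split}
f^*V\cong\sO(k+1)\oplus\sO(k)^{b-1},\qquad f^*S^*\cong\sO(1-k)\oplus\sO(-k)^{c-1}.
\end{equation}
The summands of highest degree have fibres $\CC v$ and $\CC s$ at $x$.

\begin{pro}\label{curves}
Let $x\in M$ be general.
\begin{enumerate}
\item A rational curve through $x$ has degree at least $a$ if $M$ is not special, and at least $a-1$ if $M$ is special.
\item The tangent directions of the curves of degree $a-1$ through $x$ lie in finitely many linear subspaces of $\PP(T_xM)$ of dimension $3a-5$.
\item The set $\Omega_x\subset\PP(S_x^*)\times\PP(V_x)$ of Hecke curves is open. It contains $\{s\}\times\PP(V_x)$ for general $s$ and $\PP(S_x^*)\times\{v\}$ for general $v$.
\item Hecke curves through $x$ are birational onto their images. The set $\Omega_x$ is an open subscheme of the space of pointed stable maps of degree $a$ through $x$, and $\psi=\sO(1,1)$ on it.
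\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $f$ have degree $e$. Let $U_l\subset f^*U$ and $V_l\subset f^*V$ be the sums of the summands of degree at least $l$, with ranks $a_l$ and $b_l$. Since $\mu(V)-\mu(U)=1/ab$, we have
\[
e=\sum_{l\in\ZZ}(ab_l-ba_l).
\]
Now $U_l\otimes W$ maps into $V_l$. A term with $a_l=a$ vanishes, and a term with $a_l=0$ equals $ab_l$. The other terms are at least $\delta_x((U_l)_x)$. So (i) follows from Lemma~\ref{count}.

(ii) If $e=a-1$, exactly one term is nonzero. Then $f^*U\cong\sO(l)\oplus\sO(l-1)^{a-1}$ and $f^*V\cong\sO(l)^2\oplus\sO(l-1)^{a-1}$, and $P=(U_l)_x$ is one of the finitely many subspaces in Lemma~\ref{count}. Thus $f$ is given by block triangular matrices with constant diagonal blocks. In other words, near $x$ it factors through the affine space
\[
x+\Hom\bigl((\CC^a/P)\otimes W,\,V_x(P)\bigr),
\]
which has dimension $6a-6$. Consider the elements of $GL_a\times GL(V_x)$ that act by a common scalar on $P$ and $V_x(P)$ and trivially on the two quotients. They form a group of dimension $3a-2$, which acts freely on the stable part of this affine space. Hence the image of its tangent space in $T_xM$ has dimension at most $3a-4$.

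(iii) Let $y$ be a point of the line $(s,v)$. Then $\dim V_y(P)\geq\dim V_x(P)-1$. Equality forces $v\in V_x(P)$ and $s|_{S_x\cap(P\otimes W)}=0$. If $y$ is unstable, equality must hold for one of the finitely many $P$ above. For these, $V_x(P)\neq V_x$ and $S_x\cap(P\otimes W)\neq0$.

(iv) On a Hecke curve $f^*U\cong\sO(k)^a$. Since $U$ is not balanced on curves of degree $a-1$ through $x$, (i) shows that $f$ is not a multiple cover. Conversely, a map $\PP^1\to M$ of degree $a$ with $f^*U\cong\sO(k)^a$ lifts to a line in $\GG^s$, uniquely up to $G$. These maps form an open set, which is smooth because they are free. So the bijection from $\Omega_x$ onto this set is an isomorphism. The tangent line at the marked point is $\CC s\otimes v$, which gives $\psi$.
\end{proof}

\section{Limits of Hecke curves}

We work in the following setting until Theorem~\ref{DVR}. Let $R=\CC[[t]]$ and $K=\CC((t))$. Let $\sX$ be a smooth projective $R$-scheme with generic fibre $M_K$ and closed fibre $X$.

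The bundle $H$ extends to an ample generator of $\Pic(\sX)$, again denoted by $H$. Hence $X$ is Fano. Since $H^1(\sO_X)=H^2(\sO_X)=0$, we have $\Pic(X)=\ZZ H$. Let $\eta$ be the generic point of $X$ and put $\fo=\sO_{\sX,\eta}$. This is a discrete valuation ring with uniformizer $t$, fraction field $L=K(M)$ and residue field $\kappa=\CC(X)$.

\begin{lem}\label{low}
Proposition~\ref{curves}~{\rm(i)} holds on $X$. For any dominating component of rational curves of degree $a-1$ on $X$, the variety of minimal rational tangents over $\bar\kappa$ is a disjoint union of at least three linear subspaces of dimension $3a-5$. They are permuted transitively by $\Gal(\bar\kappa/\kappa)$.
\end{lem}

\begin{proof}
A curve through a general point of $X$ is free, so it deforms to a curve through a general point of the generic fibre. This gives the degree bound. It also shows that the tangent directions of curves of degree $a-1$ lie in the limits of the subspaces of Proposition~\ref{curves}~(ii). The variety of minimal rational tangents has pure dimension $3(a-1)-2$, so it is a union of some of these limits. As $X$ has index $3$ and dimension at least $6$, Theorem~\ref{VMRT}~(ii) applies. Transitivity follows from the irreducibility of the universal family.
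\end{proof}

Consider the space of one-pointed stable maps of genus $0$ and degree $a$ to the fibres of $\sX$. Pull it back to $\Spec\fo$ by the evaluation map, and let $\sM$ be the coarse space. It is projective over $\fo$. Call a stable map {\it good} if its domain is $\PP^1$ and it is birational onto its image, and {\it bad} otherwise. The good locus is open and smooth over $\fo$. Let $\sK$ be its connected component containing the $L$-variety $\Omega\subset\PP(S_L^*)\times\PP(V_L)$ of Hecke curves.

\begin{lem}\label{bad}
If the closed fibre of $\sM$ contains a bad map, then $M$ is special and one of the following holds:
\begin{enumerate}
\item the marked component covers a curve of degree $a-1$;
\item $a=2$, and the marked component is contracted and has exactly two neighbours, both of degree $1$.
\end{enumerate}
On the closed fibre of $\sM$, the $\QQ$-Cartier class $\psi$ is nef, and it is positive on every irreducible curve meeting $\sK$.
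\end{lem}

\begin{proof}
If the image of the marked component is a curve of degree $a$, the map is good. If the marked component is contracted, the maximal contracted tree containing it has at least two nonconstant neighbours, and their images pass through $\eta$. So the list follows from Lemma~\ref{low}. On a family of type (ii) the class $\psi$ is trivial, since the marked component has exactly three special points. In all other cases we apply Lemma~\ref{psi}.
\end{proof}

\begin{lem}\label{Y}
The closed fibre of $\sK$ has a geometrically irreducible component $Y$.
\end{lem}

\begin{proof}
An $L$-point of $\Omega$ specializes to a $\kappa$-point of $\sM$. If this point were bad, Lemma~\ref{bad} would give a Galois invariant set of one or two pointed curves of degree $a-1$. Their tangent directions would contradict Lemma~\ref{low}. So the smooth closed fibre of $\sK$ has a rational point, and we take the component containing it.
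\end{proof}

The variety $Y$ determines an irreducible component of the space of pointed rational curves on $X$. We call its members {\it limit curves}. This component is preserved by moving the marked point.

\begin{pro}\label{std}
A general limit curve is standard.
\end{pro}

\begin{proof}
Suppose that a general limit curve $f$ is not standard. Then $h^0(f^*T_X(-2))\geq2$. By generic smoothness of the two-point evaluation map onto its image, the curve moves with $x=f(0)$ and $x'=f(\infty)$ fixed. Complete this motion to a family of two-pointed stable maps over a proper curve. The degree of $\psi_1+\psi_2$ counts the nodes separating the two markings, and it is positive by Lemma~\ref{psi}. So such a node occurs. Both sides of it are nonconstant, and both $x$ and $x'$ are general points of $X$. By Lemma~\ref{low}, $M$ is special and $a\geq2(a-1)$. Thus $a=2$, $p=4$ and $\dim X=6$, and the degenerate map is a chain of two free curves of degree $1$.

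Let $Z_x$ be the closure of the union of the limit curves marked at $x$. It is irreducible, it is smooth at $x'$, and $T_{x'}Z_x=T_f^+(\infty)$. Since $f$ is not standard, $\dim Z_x\leq4$. The chain is a smooth point of the space of stable maps marked at $x$, so all its small deformations fixing $x$ lie in $Z_x$.

The point $x'$ lies on one of the two curves, say $\ell$, away from the point by which $\ell$ is linked to the marking $x$. Deforming $\ell$ with that point fixed, we see that $T_{x'}Z_x$ contains the fibre of $T_\ell^+$ at $x'$. By Theorem~\ref{VMRT}~(i) and Lemma~\ref{low}, this fibre is the cone over a component of the variety of minimal rational tangents $\sC_{x'}$ of the family of $\ell$.

Now $f$ marked at $\infty$ is again a general limit curve, and $Y$ is geometrically irreducible. Hence $T_f^+(\infty)$ contains the cones over all Galois conjugates of this component. So the distribution spanned by $\sC$ is tangent to $Z_x$ at a general point of $Z_x$, and the same is true of its iterated brackets. The foliation which it generates has rank at most $4$. This contradicts Lemma~\ref{fol}.
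\end{proof}

\section{Extension of the tautological bundles}

A {\it lattice} over a discrete valuation ring is a finitely generated spanning submodule of a vector space over the fraction field.

\begin{lem}\label{const}
Let $\fo_1$ be a discrete valuation ring with uniformizer $t$. Let $\fo_2$ be the local ring of a smooth $\fo_1$-scheme at the generic point of a geometrically irreducible component of the closed fibre. Let $N$ be a finite-dimensional vector space over $\fo_1[1/t]$. Then every $\fo_2$-lattice $\Lambda\subset N\otimes\fo_2$ stable under $\Der(\fo_2/\fo_1)$ is generated by an $\fo_1$-lattice in $N$.
\end{lem}

\begin{proof}
Let $\kappa_i$ be the residue fields. Choose a lattice $\Lambda_1\subset N$ such that $\Lambda_1\otimes\fo_2$ contains $\Lambda$ with minimal colength. The image of $\Lambda$ in $\Lambda_1\otimes\kappa_2$ is stable under $\Der(\kappa_2/\kappa_1)$, whose field of constants is $\kappa_1$. So its reduced echelon basis is defined over $\kappa_1$. If the image were a proper subspace, it would define a smaller choice of $\Lambda_1$. We conclude by Nakayama's lemma.
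\end{proof}

Let $\fo'$ be the local ring of $\sK$ at the generic point of $Y$, with fraction field $L'$ and residue field $\kappa'$. Put $T=T_{\sX/R}$ and $T'=T_\eta\otimes_\fo\fo'$. Represent the generic point of $\Omega$ by vectors $s\in S_{L'}^*$ and $v\in V_{L'}$, each having one coordinate equal to $1$ in a basis defined over $L$. Multiply $v$ by a power of $t$ so that
\[
e=\rho(s\otimes v)\in T'\setminus tT'.
\]
Put $\Theta=\Der(\fo'/\fo)$, which is free of rank $p$, and
\[
\Theta_1=\{\partial\in\Theta\mid\partial s=0\},\qquad\Theta_2=\{\partial\in\Theta\mid\partial v=0\}.
\]
These are saturated submodules of ranks $b-1$ and $c-1$. By Proposition~\ref{std}, $\tau$ is an immersion at the generic point of $Y$. This means that
\begin{equation}\label{imm}
\Theta\to T'/\fo'e,\quad\partial\mapsto\partial e,\quad\text{is injective modulo }t.
\end{equation}

\begin{pro}\label{trans}
We have $\Theta=\Theta_1\oplus\Theta_2$.
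\end{pro}

\begin{proof}
Otherwise there are $\partial_i\in\Theta_i$ with $\partial_1\equiv\partial_2\not\equiv0$ modulo $t$. Consider the lines
\[
\lambda_1(z)=(s,\,v+z\,\partial_1v),\qquad\lambda_2(z)=(s+z\,\partial_2s,\,v).
\]
By Proposition~\ref{curves}~(iii) they are morphisms $\PP^1_{L'}\to\Omega$. We have $\tau\lambda_i(z)=[e+z\,\partial_ie]$. By \eqref{imm}, these two maps reduce modulo $t$ to the same parametrized line $\ell\subset\PP(T'\otimes\kappa')$.

We first show that $\lambda_1$ and $\lambda_2$ also have the same reduction. Complete $\sK_{\fo'}$ along its tautological section and $\PP(T')$ along $[e]$. By \eqref{imm}, $\tau$ induces a surjection between the completed rings. Hence, for a function $g$ regular near the section, the Taylor series of $\lambda_i^*g$ lies in $\fo'[[z]]$, and its class modulo $t$ does not depend on $i$. Since $L'(z)\cap\fo'[[z]]=\fo'[z]_{(t,z)}$, both rational maps $\lambda_i:\PP^1_{\fo'}\dashrightarrow\sK$ are defined at $t=z=0$. They induce the same morphism $\bar\lambda:\PP^1_{\kappa'}\to\sM$.

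Let $\Gamma_i\subset\PP^1_{\fo'}\times_\fo\sM$ be the closure of the graph of $\lambda_i$. The class $\psi$ has degree $1$ on its generic fibre, hence on its closed fibre. On the graph of $\bar\lambda$, the derivative at the marked point gives sections of $\psi$ which define the parametrization of $\ell$. (If necessary, we pass to a finite cover carrying a family of stable maps.) So $\psi$ has degree at least $1$ there, with equality only if this derivative vanishes nowhere. By Lemma~\ref{bad}, equality holds, and the images in $\sM$ of all other components of the closed fibre of $\Gamma_i$ are disjoint from $\sK$.

Suppose that $\bar\lambda$ takes its values in $\sK$. The closed fibre of $\Gamma_i$ is connected, so it has no other component. By Zariski's main theorem, both $\lambda_i$ are morphisms $\PP^1_{\fo'}\to\sK$. Extend $\sO(0,1)$ from $\Omega$ to the regular scheme $\sK$. Its degree on $\bar\lambda$ is $1$ when computed from $\lambda_1$ and $0$ when computed from $\lambda_2$, which is absurd.

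Hence $\bar\lambda$ passes through a bad map. By Lemma~\ref{bad}, $M$ is special and $\ell$ meets one of the linear subspaces of Lemma~\ref{low}. The line $\ell$ is defined over $\kappa'$, and $\kappa$ is algebraically closed in $\kappa'$. So $\ell$ meets all conjugates of this subspace, among them three disjoint ones $P_1,P_2,P_3$. A point of $P_1$ lies on at most one line meeting $P_2$ and $P_3$. Therefore the union of the lines meeting all three has dimension at most $3a-4$. This union is defined over $\bar\kappa$ and contains the generic point $[e]$ of $\tau(Y)$. But $\dim\tau(Y)=p=3a-2$, a contradiction.
\end{proof}

\begin{pro}\label{latt}
There are $\fo$-lattices $\sS_\eta\subset S_L$ and $\sV_\eta\subset V_L$ with the following properties.
\begin{enumerate}
\item The birational map $\sK\dashrightarrow\PP(\sS_\eta^*)\times\PP(\sV_\eta)$ is an isomorphism at the generic point of $Y$.
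\item We have $\rho(\sS_\eta^*\otimes\sV_\eta)\subset T_\eta$. Modulo $t$, the map $\rho$ is injective on $s\otimes\sV_\eta+\sS_\eta^*\otimes v$ for general $(s,v)$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{imm}, $\fo'e+\Theta_1e$ is a direct summand of $T'$ of rank $b$. Hence
\[
V':=\fo'v+\Theta_1v=\{v'\in V_{L'}\mid\rho(s\otimes v')\in T'\}.
\]
The second description shows that the lattice $V'$ is stable under $\Theta_1$. Proposition~\ref{trans} gives $\Theta v\subset V'$. So for $\partial_i\in\Theta_i$ we have $\partial_2\partial_1v=[\partial_2,\partial_1]v\in V'$, and $V'$ is stable under $\Theta_2$ as well. By Lemma~\ref{const}, $V'=\sV_\eta\otimes\fo'$ for a lattice $\sV_\eta$. In the same way $\fo's+\Theta_2s=\sS_\eta^*\otimes\fo'$.

The pair $(s,v)$ defines a morphism from $\Spec\fo'$ to $\PP(\sS_\eta^*)\times\PP(\sV_\eta)$, whose differential is bijective by construction. Thus $Y$ dominates the closed fibre, and the two discrete valuation rings coincide. This is (i). The first claim of (ii) follows from
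\[
\rho(\partial_2s\otimes\partial_1v)=\partial_2\partial_1e-\rho(s\otimes\partial_2\partial_1v)\in T',
\]
and the second is \eqref{imm}.
\end{proof}

The lattices define reflexive sheaves $\sS$ and $\sV$ on $\sX$ extending $S$ and $V$. From now on $\sX'\subset\sX$ and $X'\subset X$ denote the complements of a closed subset of $X$ of codimension at least $2$ in $X$, which we enlarge when necessary. We may assume that $\sS$ and $\sV$ are locally free on $\sX'$. Put $\sA=\sS^*\otimes\sV$. Then $\rho$ extends to $\sA\to T$ on $\sX'$. Restriction to $X'$ is indicated by the subscript $0$. A general limit curve lies in $X'$.

\begin{lem}\label{limsplit}
Let $f$ be a general limit curve, corresponding to $(s,v)$.
\begin{enumerate}
\item The bundles $f^*\sV_0$ and $f^*\sS_0^*$ split as in \eqref{split}. Their summands of highest degree have fibres $\CC v$ and $\CC s$ at the marked point.
\item The map $\rho$ sends the positive part of $f^*\sA_0$ isomorphically onto $T_f^+$. In particular $df$ lifts to a map $T_{\PP^1}\to f^*\sA_0$.
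\end{enumerate}
\end{lem}

\begin{proof}
(i) Lift $f$ to $\tilde f:\PP^1_R\to\sX'$. Its generic fibre is a Hecke curve. After multiplication by a power of $t$, the inclusion of the highest summand extends to $\sO(1-k)\to\tilde f^*\sS^*$, nonzero on the closed fibre. Together with $\rho$ it gives a map
\[
f^*\sV_0(1-k)\to f^*T_X.
\]
This map is generically injective, by Proposition~\ref{latt} applied with the marking at a general point of $\PP^1$. The source has rank $b$ and degree $b+1$, and $f$ is standard. So the source is $\sO(2)\oplus\sO(1)^{b-1}$. Thus $\tilde f^*\sV$ has the same splitting type on both fibres, and its highest summands form a subbundle over $\PP^1_R$. The assertion on the fibre follows by specialization. The proof for $\sS^*$ is the same.

(ii) Both bundles are isomorphic to $\sO(2)\oplus\sO(1)^p$. The map is injective at the marked point by (i) and Proposition~\ref{latt}~(ii).
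\end{proof}

\begin{cor}\label{stable}
The reflexive extensions of $\sV_0$ and $\sS_0$ to $X$ are slope stable.
\end{cor}

\begin{proof}
Let $0\neq F\subsetneq\sV_0$ be saturated. Along a general limit curve $F$ is a subbundle, and $v\notin F_{f(0)}$ by Proposition~\ref{latt}~(i). Hence $f^*F$ injects into $\sO(k)^{b-1}$, and $a\mu(F)\leq k<a\mu(V)$. The same argument applies to $\sS_0^*$.
\end{proof}

\section{Extension of differential operators}

Let $D(U)$ be the sheaf on $M_K$ of first-order differential operators $D:U\to U$ with scalar symbol. Thus $D(gu)=gDu+\sigma(D)(g)u$ for a vector field $\sigma(D)$. Such an operator acts on $U\otimes W$, and it induces a linear map $\beta(D):S\to V$. A local frame of $U$ gives a local section of $\GG^s\to M$, and we can write $D=\partial+\xi$ with $\xi$ a matrix. Then $\beta(D)$ is the derivative of this section along $\partial$ plus the infinitesimal action of $\xi$. Hence $\sigma=\rho\beta$, and the sequence
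\[
0\to\sO\to D(U)\xrightarrow{\ \beta\ }A\to0
\]
is exact.

We extend it to $\sX'$. Let $j:M_K\to\sX'$ be the inclusion, and let $\epsilon$ be a local generator of $H^{\otimes k}$ on $\sX'$. The operator induced by $D$ on $\det U=H^{\otimes k}$ sends $\epsilon$ to $\theta(D)\epsilon$, where $\theta$ is $\sO$-linear and $\theta(1)=a$. Put
\[
\sD=\{D\in j_*D(U)\mid\beta(D)\in\sA,\ \theta(D)\in\sO_{\sX'}\}.
\]
This does not depend on $\epsilon$, because $\rho(\sA)\subset T$. We have an exact sequence $0\to\sO_{\sX'}\to\sD\to\sA\to0$.

\begin{lem}\label{pole}
Let $\sF$ and $\sG$ be vector bundles on $\sX'$ with $\Hom(\sF_0,\sG_0)=0$. Then every homomorphism $\sF\to\sG[1/t]/\sG$ vanishes.
\end{lem}

\begin{proof}
Otherwise, take the least $r\geq1$ such that the image lies in $t^{-r}\sG/\sG$. Projection to $t^{-r}\sG/t^{1-r}\sG\cong\sG_0$ gives a nonzero map $\sF_0\to\sG_0$.
\end{proof}

Tensor products of slope semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HuL}. By \eqref{slopes}, $\mu(S)<\mu(V)<\mu(A\otimes V)$. So Corollary~\ref{stable} gives
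\begin{equation}\label{van}
\Hom(\fsl(\sS_0)\otimes\sV_0,\sS_0)=0,\qquad\Hom(\sA_0\otimes\sV_0,\sS_0\oplus\sV_0)=0.
\end{equation}
The bundle constructed next plays the role of the standard tractor bundle of a Grassmannian structure (cf. \cite{BEG}).

\begin{pro}\label{E}
The bundle $U\otimes W$ extends to a $\sD$-stable vector bundle $\sE$ on $\sX'$, with an exact sequence $0\to\sS\to\sE\to\sV\to0$ extending the tautological one. Moreover $\sD$ is the sheaf of all $D\in j_*D(U)$ preserving $\sE$.
\end{pro}

\begin{proof}
The map $(D,u)\mapsto Du$ from $\sD\times\sS$ to $j_*(U\otimes W)/\sS$ is $\sO$-bilinear and vanishes for $D\in\sO$. So it defines
\[
\gamma:\sA\otimes\sS\to j_*(U\otimes W)/\sS.
\]
Its composite with the projection to $\sV[1/t]$ is the contraction onto $\sV$, whose kernel is $\fsl(\sS)\otimes\sV$. This kernel is mapped by $\gamma$ into $\sS[1/t]/\sS$, hence to $0$ by Lemma~\ref{pole} and \eqref{van}. Thus the image of $\gamma$ projects isomorphically onto $\sV$. Let $\sE\subset j_*(U\otimes W)$ be the preimage of this image. It is an extension of $\sV$ by $\sS$, and $\sD\sS\subset\sE$.

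The action of $\sD$ now induces a linear map $\sA\otimes\sV\to\sE[1/t]/\sE$. It vanishes by Lemma~\ref{pole} and \eqref{van}, so $\sE$ is $\sD$-stable.

Conversely, if $D$ preserves $\sE$, then $\beta(D)\in\sA$. After subtracting a local section of $\sD$, we are left with a scalar preserving $\sE$. Such a scalar is regular.
\end{proof}

It follows that $\sD$ is closed under commutators. It also follows that $\sB=\sD\cap\ker\sigma$ is a sheaf of associative algebras, with $[\sD,\sB]\subset\sB$.

\begin{lem}\label{onto}
After shrinking $\sX'$, the map $\sigma:\sD\to T$ is surjective.
\end{lem}

\begin{proof}
The image of $\rho:\sA_0\to T_{X'}$ is closed under the Lie bracket, since $\sD$ is. General limit curves are tangent to it by Lemma~\ref{limsplit}~(ii). So $\rho$ is generically surjective on $X$ by Lemma~\ref{fol}.

Along a general limit curve, $\rho$ is an isomorphism on the positive parts. On the quotients it is a generically surjective map of trivial bundles. Hence $\rho$ is surjective along the whole curve. As this curve meets every divisor of $X$, the locus where $\rho$ is not surjective has codimension at least $2$ in $X$.
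\end{proof}

Fix $0\neq w\in W$, and put $\sU=\{u\in j_*U\mid u\otimes w\in\sE\}$. This is a $\sD$-stable reflexive extension of $U$, and we may assume that it is locally free on $\sX'$. Its determinant is $H^{\otimes k}$.

\begin{lem}\label{irred}
Every nonzero $\sD$-stable coherent subsheaf $F\subset\sU_0$ has rank $a$.
\end{lem}

\begin{proof}
We may assume that $F$ is a subbundle of rank $r$. Each $D\in\sD$ induces an operator with symbol $\sigma(D)$ on the line bundle
\[
N=(\det F)^{\otimes a}\otimes(\det\sU_0)^{\otimes(-r)}.
\]
The operator $D=1$ acts by $ar-ra=0$, so the action factors through $\sA_0$. For a general limit curve $f$, the lift of $df$ in Lemma~\ref{limsplit}~(ii) therefore gives a connection on $f^*N$. Hence $\deg f^*N=0$, that is, $a\,c_1(F)=rkH$ in $\Pic(X)=\ZZ H$. Since $\gcd(k,a)=1$, we get $r=a$.
\end{proof}

\begin{pro}\label{full}
We have $\sB_\eta=\End(\sU_\eta)$.
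\end{pro}

\begin{proof}
Put $\bar U=\sU_\eta/t\sU_\eta$, and let $B\subset\End_\kappa(\bar U)$ be the image of $\sB_\eta$. By Nakayama's lemma it suffices to prove $B=\End_\kappa(\bar U)$.

The radical $J$ of $B$ is the kernel of the form $\tr(\xi\xi')$ on $B$. For $D\in\sD_\eta$ we have
\[
\tr([D,\xi]\xi')+\tr(\xi[D,\xi'])=\sigma(D)\bigl(\tr(\xi\xi')\bigr).
\]
So $[D,J]\subset J$, and $J\bar U$ is $\sD_\eta$-stable. It is a proper subspace because $J$ is nilpotent. Lemma~\ref{irred} gives $J=0$, so $B$ is semisimple.

Let $C\subset{\mathscr E}nd(\sU_0)$ be the sheaf of endomorphisms commuting with $\sB$. By Lemma~\ref{onto}, the formula $\nabla_{\sigma(D)}\phi=[D,\phi]$ defines a connection on $C$. It is flat because $\sD$ is closed under commutators. The Fano manifold $X$ is simply connected, hence so is $X'$. Thus $C$ is generated by global horizontal holomorphic sections.

Such a section $\phi$ extends to the reflexive extension of $\sU_0$ on $X$. So it is algebraic, and its characteristic polynomial is constant. For an eigenvalue $\lambda$, the sheaf $\ker(\phi-\lambda)$ is nonzero and $\sD$-stable. Lemma~\ref{irred} shows that $\phi=\lambda$. Hence the commutant of $B$ is $\kappa$, and the double centralizer theorem finishes the proof.
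\end{proof}

\section{Rigidity of Kronecker moduli spaces}

\begin{them}\label{DVR}
Every smooth projective $R$-scheme $\sX$ with generic fibre $M_K$ is isomorphic to $M\times\Spec R$.
\end{them}

\begin{proof}
By Proposition~\ref{full}, $\sE_\eta$ is a module over $\End(\sU_\eta)$. Hence $\sE_\eta=\sU_\eta\otimes\Lambda$ for an $\fo$-lattice $\Lambda\subset W\otimes L$. Choose a basis of $\sU_\eta$. By Lemma~\ref{onto} and Proposition~\ref{full},
\begin{equation}\label{all}
\sD_\eta=T_\eta\oplus\mathfrak{gl}_a(\fo).
\end{equation}
So $\Lambda$ is stable under $T_\eta=\Der(\fo/R)$. By Lemma~\ref{const} it is generated by an $R$-lattice in $W\otimes K$. We change the identification of the generic fibre with $M_K$ by an element of $GL(W\otimes K)$, and may then assume $\Lambda=W\otimes\fo$.

The direct summand $\sS_\eta\subset\fo^a\otimes W$ defines a morphism $\Spec\fo\to\GG\times\Spec R$. Let $\phi:X\dashrightarrow\GG$ be its reduction. Under \eqref{all}, the reduction of the surjection $\beta:\sD_\eta\to\sA_\eta$ is the differential of
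\[
X\times GL_a\dashrightarrow\GG,\qquad(x,g)\mapsto g\phi(x).
\]
So this map is dominant. Hence $\phi(\eta)$ is stable, and the induced map $X\dashrightarrow M$ is dominant.

Thus $\fo$ dominates the local ring of $M\times\Spec R$ at the generic point of the closed fibre. Both are discrete valuation rings of $L$, so they are equal. The schemes $\sX$ and $M\times\Spec R$ are therefore isomorphic in codimension $1$, and they have the same anticanonical ring. As in \cite{MM}, they are isomorphic because both anticanonical bundles are ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
We may assume $2\leq a<b\leq c$. The K\"ahler manifold $X_0$ has $b_2=1$, so it is projective. By semicontinuity some multiple of $-K_{X_0}$ has at least two independent sections, so $-K_{X_0}$ is ample.

Near $0$, a pluri-anticanonical embedding gives a holomorphic map from the disc to a Hilbert scheme. It sends the punctured disc into the orbit of $[M]$ under the projective linear group, and this orbit is locally closed. Completing at $0$, we obtain a smooth projective $R$-scheme with closed fibre $X_0$ and geometric generic fibre $M_{\bar K}$. After adjoining a root of $t$, the generic fibre is $M_K$, and Theorem~\ref{DVR} applies.
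\end{proof}

The cohomology groups in the last statement are computed for many quiver moduli in \cite{BBFPR,BBFR}. We include a short argument for our case.

\begin{cor}\label{glob}
Assume $3\leq a\leq b\leq ma/2$. Then $H^0(M,T_M)=\fsl_m$, $H^1(M,T_M)=0$, and $M$ is globally rigid.
\end{cor}

\begin{proof}
By Lemma~\ref{count} the unstable locus has codimension at least $4$. So removing it does not change the cohomology of a vector bundle on $\GG$ in degrees $i\leq2$. In these degrees
\[
H^i(M,\fsl(U))=\bigl(H^i(\GG,\sO)\otimes\fsl_a\bigr)^G=0,\qquad H^i(M,A)=H^i(\GG,T_\GG)^G.
\]
Now \eqref{atiyah} gives $H^0(M,T_M)=\fsl(\CC^a\otimes W)^G=\fsl_m$ and $H^1(M,T_M)=0$.

In a smooth projective family, the set of points with fibre isomorphic to $M$ is constructible. It is open by local rigidity and closed by Theorem~\ref{MT}.
\end{proof}

\end{document}
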